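\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\U}{\mathsf{U}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Universal Homogeneous Chu Spaces beyond Bifiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Droste and Zhang proved that the bifinite Chu spaces over a countable
alphabet have a unique universal homogeneous member. We remove the
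assumption of bifiniteness. Among extensional Chu spaces with countably
many objects and finite-valued rows, we consider the homogeneous ones that
have a Borel attribute set and contain all strongly finite spaces. Their
subspaces form one of exactly six classes, and the bifinite spaces are one
of these. The universal homogeneous space is unique for exactly five of the
six. We then turn to arbitrary Chu spaces of infinite size $\kappa$ over any
alphabet $\Sigma$. A universal homogeneous one exists if $\kappa$ is a
strong limit cardinal of countable cofinality and $|\Sigma|<\kappa$. This
condition is necessary for all $\kappa$ under GCH, and in ZFC outside two
explicit families of cardinals. If homogeneity over all smaller extensional
spaces is required, the answer in ZFC is that $\kappa=\omega$ and $\Sigma$
is finite.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A universal object allows a whole class of structures to be
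studied inside one of its members. For Chu spaces, such an object was found
by Droste and Zhang~\cite{DZ}. Following the pattern of bifinite domains,
they considered colimits of chains of finite extensional Chu spaces. They
showed that over a countable alphabet one of these \emph{bifinite} spaces is
universal and homogeneous, and that it is unique. They also observed that
bifiniteness is a real restriction: it already fails for the countable space
$(\mathbb N,\le,\mathbb N)$.

We ask how far their theorem extends without that restriction. Embeddings
and homogeneity have the same meaning here as in~\cite{DZ}. Call an
extensional Chu space \emph{tame} if it has countably many objects and each
row takes finitely many values. Its attribute set $X$ is then a dense subset
of a compact metrizable space $\ol X$, and it is bifinite exactly when
$X=\ol X$. We obtain the following results.
\begin{enumerate}
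\item Each of six classes of tame spaces has a universal homogeneous member.
They are given by requiring $X$ to be compact, countable, co-countable in
$\ol X$, $\sigma$-compact, $\sigma$-compact minus a countable set, or
analytic (Theorem~\ref{existence}).
\item This list is complete: if a homogeneous tame space has a Borel
attribute set and contains all strongly finite spaces, its subspaces form
one of the six classes. Uniqueness holds for the first five and fails for
the sixth. The list remains complete for analytic attribute sets if and only
if coanalytic sets have the perfect set property
(Theorems~\ref{classification} and~\ref{sharp}).
\item Over an alphabet $\Sigma$, the class of \emph{all} Chu spaces of size
at most $\kappa$ has a universal homogeneous member if $\kappa>|\Sigma|$ is
a strong limit cardinal of countable cofinality. Under GCH there is no
universal member in any other case. In ZFC the same holds outside two
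families of cardinals, which we leave open (Theorem~\ref{spectrum}).
\item In ZFC, this class has a universal member that is homogeneous over all
smaller extensional spaces if and only if $\kappa=\omega$ and $\Sigma$ is
finite (Theorem~\ref{jonsson}).
\end{enumerate}
The theorem of Droste and Zhang is the first of the six cases in (1) and
(2). Two features set Chu spaces apart from relational structures.
Homogeneous tame spaces with the same finite subspaces need not be
isomorphic. Also, the condition $\kappa^{<\kappa}=\kappa>\omega$, which
yields universal homogeneous structures in J\'onsson's theory~\cite{Jon},
rules out even a universal Chu space.

The proof in~\cite{DZ} uses the amalgamation theorem of Droste and
G\"obel~\cite{DG}; see Kubi\'s~\cite{Kub} for a later general framework.
Our spaces are not colimits of their finite subspaces, so we use the
topology of the Cantor set instead. The six topological spaces that appear
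are classical. Their characterizations go back to Brouwer, Sierpi\'nski,
Alexandroff and Urysohn, and van Mill~\cite{vM}, and van Engelen~\cite{vE}
classified all homogeneous zero-dimensional Borel spaces up to
homeomorphism. Our problem concerns their images under continuous maps
defined on the whole Cantor set, so their position in that set matters. For
instance, the third and the sixth class both come from copies of the
irrationals.

The role of countable cofinality in (3) resembles the results of Argyros and
Benyamini on universal Eberlein compacta~\cite{AB}. Our construction there
is in the spirit of special models, and one of our obstructions is an
elementary form of Shelah's black box argument. For the ZFC part of (3) we
use theorems of Kojman and Shelah on linear orders~\cite{KS}.

Section 2 fixes notation and introduces the six classes. Section 3 describes
homogeneous spaces by subsets of the Cantor set, and Section 4 collects the
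facts needed about such subsets. Section 5 proves (1) and (2), and Section 6
proves (3) and (4).

\section{Chu spaces and embeddings}

\noindent The alphabet $\Sigma$ is a discrete set containing distinct
elements $0$ and $1$. All attribute sets are assumed to be nonempty.

\begin{defn}
A \emph{Chu space} $\C=(A,r,X)$ consists of a set $A$ of objects, a set $X$
of attributes and a map $r:A\times X\to\Sigma$. Its \emph{rows} are the maps
$r(a,-)$, its \emph{columns} are the maps $r(-,x)$, and its \emph{size} is
$\max(|A|,|X|)$. It is \emph{extensional} if distinct attributes have
distinct columns, and \emph{strongly finite} if it is extensional and of
finite size.

An \emph{embedding} of $\C$ in $(B,s,Y)$ consists of an injection
$f:A\to B$ and a surjection $g:Y\to X$ such that $s(f(a),y)=r(a,g(y))$ for
all $a$ and $y$. It is an \emph{isomorphism} if $f$ and $g$ are bijective.
\end{defn}

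Embeddings are the monics of the category of all Chu spaces
\cite[Section 2]{DZ}. We say that $\U$ \emph{contains} $\C$ if $\C$ embeds
in $\U$, and write $\Sub(\U)$ for the class of extensional spaces that $\U$
contains. A \emph{universal} member of a class is one that contains all
members. We call $\U$ \emph{homogeneous over} $\F$ if for all embeddings
$e,e':\F\to\U$ there is an automorphism $h$ of $\U$ with $h\circ e=e'$. We
call it \emph{homogeneous} if this holds for every strongly finite $\F$.

If $\C$ is extensional, then $g$ is determined by $f$. We identify the
attributes of such a space with their columns and write $\C=(A,X)$ with
$X\subseteq\Sigma^A$. The embeddings $(A,X)\to(B,Y)$ are then the injections
$f:A\to B$ with
\begin{equation}\label{proj}
X=\{y\circ f\mid y\in Y\}.
\end{equation}
In particular, each $B_0\subseteq B$ gives a \emph{restriction}
$(B_0,\{y|_{B_0}\mid y\in Y\})$, which embeds by inclusion.

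For a tame space $(A,X)$, let $\ol X$ be the closure of $X$ in $\Sigma^A$.
It lies in a countable product of finite sets, so it is compact, metrizable
and zero-dimensional. We call $(A,X)$ \emph{Borel} if $X$ is Borel in
$\ol X$.

\begin{defn}\label{classes}
For $1\le i\le6$, let $\KK_i$ be the class of tame spaces $(A,X)$ satisfying
condition (C$i$):
\begin{itemize}
\item[(C1)] $X$ is compact;
\item[(C2)] $X$ is countable;
\item[(C3)] $\ol X\setminus X$ is countable;
\item[(C4)] $X$ is $\sigma$-compact;
\item[(C5)] $X\cup D$ is $\sigma$-compact for some countable
$D\subseteq\ol X$;
\item[(C6)] $X$ is analytic.
\end{itemize}
\end{defn}

\begin{prop}\label{basic}
The classes $\KK_i$ are pairwise distinct and include all strongly finite
spaces. If $\U\in\KK_i$, then $\Sub(\U)\subseteq\KK_i$. The class $\KK_1$
consists of the bifinite spaces.
\end{prop}

\begin{proof}
To tell the classes apart, take $A=\omega$ and let $X$ be $\{0,1\}^\omega$,
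a countable dense subset of it, the complement of that subset, or a
non-Borel analytic subset. A finite $X$ satisfies all six conditions.

If $(B,Y)$ is tame and~\eqref{proj} holds, then $(A,X)$ is tame. The
continuous map $y\mapsto y\circ f$ sends $Y$ onto $X$ and, by compactness,
$\ol Y$ onto $\ol X$. So each condition passes from $Y$ to $X$.

By \cite[Sections 3 and 5]{DZ}, the bifinite spaces are, up to isomorphism,
those of the form
\[
\Bigl(\,\bigcup_n A_n,\ \{x\mid x|_{A_n}\in X_n\text{ for all }n\}\Bigr),
\]
where the $(A_n,X_n)$ are strongly finite and each is a restriction of the
next. Such a space is in $\KK_1$. Conversely, a member of $\KK_1$ arises in
this way from its restrictions to an increasing sequence of finite sets
exhausting its objects.
\end{proof}

\begin{ex}
The columns of $(\mathbb N,\le,\mathbb N)$ have one limit point that is not
a column, namely the constant $1$. This space is in $\KK_2\cap\KK_3$ but not
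in $\KK_1$.
\end{ex}

\section{Homogeneous Chu spaces}

\noindent In Sections 3--5 the alphabet is countable. Let
$K=\{0,1\}^\omega$, and let $N_s$ be the cylinder of sequences extending the
finite word $s$. A \emph{Cantor space} is a homeomorphic copy of $K$. By
Brouwer's theorem, these are the nonempty compact metrizable
zero-dimensional spaces without isolated points. What we define for $K$
applies to any Cantor space. We write $d$ for a compatible metric.

A \emph{pair} $(Z,S)$ is a compact metrizable zero-dimensional space $Z$
with a subset $S$. An \emph{embedding of pairs} $(Z,S)\to(Z',S')$ is a
continuous injection $e:Z\to Z'$ with $e^{-1}(S')=S$. If there is a
surjective one, we write $(Z,S)\cong(Z',S')$.

If $L\subseteq K$ is closed, the maximal cylinders $N_s\subseteq K\setminus
L$ with $|s|\ge m$ partition $K\setminus L$. We call this a \emph{null
partition}. Its members are uniformly small for large $m$, and for each
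$\varepsilon>0$ only finitely many have diameter above $\varepsilon$. A
sequence converging to a point of $L$ visits each member only finitely
often.

\begin{const}
For a dense set $Y\subseteq K$, put
\[
\U(Y)=\bigl(C(K,\Sigma)\times\omega,\ r,\ Y\bigr),\qquad
r((\varphi,n),y)=\varphi(y),
\]
where $C(K,\Sigma)$ is the countable set of continuous maps $K\to\Sigma$.
\end{const}

The space $\U(Y)$ is tame. Continuous maps to $\Sigma$ separate the points
of $K$, so evaluation identifies the closure of its attribute set with $K$.
By~\eqref{proj}, the attribute map of an isomorphism between such spaces
extends to a homeomorphism of $K$. Conversely, a homeomorphism of $K$ acts
on $C(K,\Sigma)$ by composition. Hence
\begin{equation}\label{iso}
\U(Y)\cong\U(Y')\quad\text{iff}\quad(K,Y)\cong(K,Y').
\end{equation}

\begin{lem}\label{criterion}
For a tame space $(A,X)$ and a dense $Y\subseteq K$, the following are
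equivalent.
\begin{enumerate}
\item $(A,X)$ embeds in $\U(Y)$.
\item There is a continuous $g:K\to\ol X$ with $g(Y)=X$.
\item There are a closed $L\subseteq K$ and a continuous $g_0:L\to\ol X$
with $g_0(L\cap Y)=X$.
\end{enumerate}
\end{lem}

\begin{proof}
An embedding $a\mapsto(\varphi_a,n_a)$ gives $g=(\varphi_a)_{a\in A}$ as in
(2). Conversely, given $g$, let the $\varphi_a$ be its coordinates and
choose the $n_a$ distinct. Thus (1) and (2) are equivalent, and they imply
(3).

Assume (3), and let $(V_k)$ be a null partition of $K\setminus L$. Choose
$l_k\in L$ nearest to $V_k$, and $x_k\in X$ with $d(x_k,g_0(l_k))<2^{-k}$.
Extend $g_0$ to $g$ by the constant value $x_k$ on $V_k$. Then $g(Y)=X$. If
points $z_j\in V_{k_j}$ converge to $z\in L$, then $k_j\to\infty$ and
$l_{k_j}\to z$, so $g(z_j)\to g_0(z)$. Hence $g$ is continuous.
\end{proof}

\begin{defn}
A nonempty set $Y\subseteq K$ is \emph{self-similar} if
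$(V,Y\cap V)\cong(K,Y)$ for every nonempty clopen $V\subseteq K$. Such a set
is dense.
\end{defn}

\begin{prop}\label{representation}
A tame space is homogeneous and contains all strongly finite spaces if and
only if it is isomorphic to $\U(Y)$ for a self-similar $Y$.
\end{prop}

\begin{proof}
\emph{(If.)} A finite nonempty $X$ is a continuous image of $K$, and the
dense set $Y$ has the same image. So $\U(Y)$ contains all strongly finite
spaces.

Let $a\mapsto(\varphi_a,n_a)$ and $a\mapsto(\varphi'_a,n'_a)$ be embeddings
of a strongly finite space $(A,X)$. The sets
\[
V_x=\{z\in K\mid\varphi_a(z)=x(a)\text{ for all }a\in A\}\qquad(x\in X)
\]
partition $K$ into nonempty clopen sets, as do the corresponding sets
$V'_x$. By self-similarity there is a homeomorphism $h$ of $K$ with $h(Y)=Y$
and $h(V_x)=V'_x$ for all $x$. Then $\varphi_a\circ h^{-1}=\varphi'_a$. For
each $\varphi$, the assignment $n_a\mapsto n'_a$, taken over all $a$ with
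$\varphi_a=\varphi$, is a finite injection. Extend it to a permutation
$\tau_\varphi$ of $\omega$. The required automorphism is
\begin{equation}\label{auto}
(\varphi,n)\mapsto(\varphi\circ h^{-1},\tau_\varphi(n)),\qquad
y\mapsto h^{-1}(y).
\end{equation}

\emph{(Only if.)} Let $\U=(B,Y)$ be as stated. Suppose that the restriction
of $\U$ to a finite set $B_0$ is also a restriction of a strongly finite
$\F$. Embed $\F$ in $\U$ and apply homogeneity. This gives an embedding of
$\F$ that is the identity on $B_0$. We use this twice.

First, let $\F$ have one additional object, with every attribute extended by
both $0$ and $1$. It follows that $\ol Y$ has no isolated points, so we may
identify $\ol Y$ with $K$. Second, by compactness a continuous map
$\varphi:\ol Y\to\Sigma$ depends only on a finite set $B_0$ of coordinates.
Let $\F$ have $m$ additional objects whose rows are given by $\varphi$. As
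$m$ is arbitrary, $\varphi|_Y$ is the row of infinitely many objects of
$\U$. Every row of $\U$ is $\varphi|_Y$ for a unique continuous $\varphi$.
Therefore $\U\cong\U(Y)$.

Let $V,W$ be nonempty proper clopen subsets of $K$. The objects $(\chi_V,0)$
and $(\chi_W,0)$ give two embeddings of the same one-object space, so
homogeneity yields $(V,Y\cap V)\cong(W,Y\cap W)$. To compare $V$ with $K$,
split each of them into two nonempty clopen sets and match the pieces.
\end{proof}

\begin{ex}\label{six}
Call $Y\subseteq K$ \emph{invariant} if it is nonempty and
$y\in Y\Leftrightarrow sy\in Y$ for all finite words $s$. Then
$(N_s,Y\cap N_s)\cong(K,Y)$. A nonempty clopen set is a disjoint union of
$m$ cylinders for some $m\ge1$, and $K$ also splits into $m$ cylinders. So
invariant sets are self-similar. The same argument with rectangles
$N_s\times N_t$ applies to a product of two invariant sets.

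Let $Q$ be the set of eventually zero sequences and $P=K\setminus Q$. We
obtain six self-similar Borel subsets of $K$ or $K\times K$:
\[
Y_1=K,\quad Y_2=Q,\quad Y_3=P,\quad
Y_4=Q\times K,\quad Y_5=Q\times P,\quad Y_6=P\times K.
\]
Put $\U_i=\U(Y_i)$. Then $\U_i$ is homogeneous and belongs to $\KK_i$.
\end{ex}

\section{Subsets of the Cantor set}

\noindent Every compact metrizable zero-dimensional space embeds in $K$ with
nowhere dense image, and every uncountable Borel subset of $K$ contains a
Cantor space~\cite{Kec}. We also use three further known theorems.
\begin{itemize}
\item (Knaster and Reichbach~\cite{KR}.) A homeomorphism between closed
nowhere dense subsets of two Cantor spaces extends to a homeomorphism
between the spaces.
\item (Hurewicz; see \cite[21.18]{Kec}.) If $Y\subseteq K$ is analytic and
not $\sigma$-compact, there is a Cantor space $C\subseteq K$ such that
$C\setminus Y$ is countable and dense in $C$.
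\item (Solecki~\cite{Sol}.) Let $\mathcal I$ be a family of closed subsets
of $K$. An analytic set that cannot be covered by countably many members of
$\mathcal I$ has a $G_\delta$ subset with the same property.
\end{itemize}

Three of our classes can be treated together. The numbering below matches
Definition~\ref{classes}.

\begin{defn}
A pair $(F,S)$ has \emph{kind $2$} if $S=F$ is finite, \emph{kind $4$} if
$S=F$, and \emph{kind $5$} if $F\setminus S$ is countable. For
$i\in\{2,4,5\}$, a set $Y\subseteq K$ is \emph{$i$-absorbing} if
\begin{itemize}
\item[(a)] $Y$ is covered by countably many closed nowhere dense sets $F$
for which $(F,F\cap Y)$ has kind $i$, and
\item[(b)] for every nonempty clopen $V$, every pair of kind $i$ embeds in
$(V,Y\cap V)$ with nowhere dense image.
\end{itemize}
\end{defn}

The next lemma is an instance of the usual back-and-forth argument for
absorbing sets; compare~\cite{vM,vE}. We prove the version for pairs that we
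need.

\begin{lem}\label{absorb}
If $Y$ and $Y'$ are $i$-absorbing, then $(K,Y)\cong(K,Y')$.
\end{lem}

\begin{proof}
We construct homeomorphisms $h_n$ of $K$ and increasing closed nowhere dense
sets $L_n$ such that
\[
h_n(L_n\cap Y)=h_n(L_n)\cap Y',\qquad h_{n+1}|_{L_n}=h_n|_{L_n},
\]
and such that $h_{n+1}$ and $h_{n+1}^{-1}$ are uniformly within $2^{-n}$ of
$h_n$ and $h_n^{-1}$. Start with $L_0=\emptyset$ and the identity.

For even $n$, let $F$ be the next set in the cover of $Y$ given by (a). Take
a null partition $(V_k)$ of $K\setminus L_n$ for which all $V_k$ and
$h_n(V_k)$ have diameter at most $2^{-n}$. The pair
$(F\cap V_k,F\cap V_k\cap Y)$ has kind $i$. By (b) it embeds in
$(h_n(V_k),Y'\cap h_n(V_k))$ with nowhere dense image. By the theorem of
Knaster and Reichbach, this embedding extends to a homeomorphism
$V_k\to h_n(V_k)$. These maps and $h_n|_{L_n}$ form a bijection $h_{n+1}$.
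It is continuous, since it differs from $h_n$ on $V_k$ by at most
$\diam h_n(V_k)$, which tends to $0$. Put $L_{n+1}=L_n\cup F$.

For odd $n$, apply the same step to $h_n^{-1}$, $h_n(L_n)$ and the next set
$F'$ in the cover of $Y'$. Put $L_{n+1}=L_n\cup h_{n+1}^{-1}(F')$.

The sequences $(h_n)$ and $(h_n^{-1})$ converge uniformly to mutually
inverse continuous maps $h$ and $h^{-1}$, and $h$ agrees with $h_n$ on
$L_n$. Since the $L_n$ cover $Y$ and the $h(L_n)$ cover $Y'$, we get
$h(Y)=Y'$.
\end{proof}

\begin{lem}\label{models}
\leavevmode
\begin{enumerate}
\item If $D\subseteq K$ is countable and dense, then $(K,D)\cong(K,Q)$.
\item Every pair of kind $5$ embeds in $(K,P)$ with nowhere dense image.
\item The set $Y_i$ is $i$-absorbing for $i=2,4,5$.
\end{enumerate}
\end{lem}

\begin{proof}
Countable dense sets are $2$-absorbing, which gives the classical fact (1).
Given $(F,S)$ of kind $5$, regard $F$ as a nowhere dense subset of $K$. Let
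$D$ be the union of $F\setminus S$ and a countable dense subset of
$K\setminus F$. Applying (1) to $D$ gives (2).

For $i=4,5$, the sets $\{q\}\times K$ with $q\in Q$ witness (a). Every
nonempty clopen set contains some $\{q\}\times N_t$ with $q\in Q$. The pair
induced there is a copy of $(K,K)$ for $i=4$ and of $(K,P)$ for $i=5$. This
gives (b).
\end{proof}

For the remaining sets we combine Solecki's theorem with a Cantor scheme of
Hurewicz type. A similar combination is used by Pol and
Zakrzewski~\cite{PZ}.

\begin{lem}\label{large}
Let $Y\subseteq K$ be a dense analytic set that does not satisfy
{\rm(C5)}. Suppose that for every closed $F$, the set $F\setminus Y$ is
countable or contains a Cantor space; this holds if $Y$ is Borel. Then
$(K\times K,P\times K)$ embeds in $(K,Y)$.
\end{lem}

\begin{proof}
Let $\mathcal I$ consist of the closed sets $F$ with $F\setminus Y$
countable. Since (C5) fails, $Y$ is not covered by countably many members of
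$\mathcal I$. Solecki's theorem gives a $G_\delta$ set $G\subseteq Y$ that
is not so covered either. Remove from $G$ all cylinders whose intersection
with $G$ is so covered. Then $G$ is still a nonempty $G_\delta$ set, and no
nonempty relatively open subset of $G$ lies in a member of $\mathcal I$.

We work in $L=\ol G$, and write $G=\bigcap_nO_n$ with $O_n$ decreasing,
dense and open in $L$. No nonempty clopen $V\subseteq L$ belongs to
$\mathcal I$, so $V\setminus Y$ contains a Cantor space. Any such Cantor
space misses $G$ and is therefore nowhere dense in $L$.

For words $s,t$ of equal length we define a nonempty clopen set
$V_{s,t}\subseteq L$ and a Cantor space
$C_{s,t}\subseteq V_{s,t}\setminus Y$. For the empty words take $L$ and any
Cantor space in $L\setminus Y$. Given $V_{s,t}$ and $C_{s,t}$ with $|s|=n$,
choose four disjoint nonempty clopen subsets of $V_{s,t}$, each of diameter
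at most $2^{-n}$, as follows.
\begin{itemize}
\item Choose $V_{s1,t0}$ and $V_{s1,t1}$ inside $O_n\setminus C_{s,t}$. Let
$C_{s1,tj}$ be any Cantor space in $V_{s1,tj}\setminus Y$.
\item Choose $V_{s0,t0}$ and $V_{s0,t1}$ around two distinct points of
$C_{s,t}$. Let $C_{s0,tj}=C_{s,t}\cap V_{s0,tj}$.
\end{itemize}
Let $e(u,v)$ be the single point of $\bigcap_nV_{u|n,v|n}$. Then $e$ is a
continuous injection. If $u\in P$, then $e(u,v)$ lies in infinitely many
$O_n$, hence in $G\subseteq Y$. If $u$ is zero from position $n$ on, then
$e(u,v)\in C_{u|n,v|n}$, so $e(u,v)\notin Y$.
\end{proof}

\section{Borel Chu spaces}

\noindent We first identify the subspaces of the six spaces in
Example~\ref{six}. We then show that no other class occurs.

\begin{thm}\label{existence}
Let $\Sigma$ be countable. For $1\le i\le6$ we have $\Sub(\U_i)=\KK_i$. In
particular, $\U_i$ is a universal homogeneous member of $\KK_i$.
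\end{thm}

\begin{proof}
One inclusion is in Proposition~\ref{basic}. For the other, let
$(A,X)\in\KK_i$. We verify a condition of Lemma~\ref{criterion}.

For $i=1$, use the projection of the Cantor space $X\times K$ onto $X$.

For $i=3$, the pair $(\ol X,X)$ embeds in $(K,P)$ by
Lemma~\ref{models}(2). Use the inverse of this embedding as $g_0$.

For $i=2,4,5$, let $Z$ be the Cantor space in which $Y_i$ lies. Choose
$p\in Y_i$ and a countable dense set $X_0\subseteq X$. In the Cantor space
$\ol X\times Z$, consider
\[
Y=(X\times\{p\})\cup(X_0\times Y_i).
\]
We claim that $Y$ is $i$-absorbing. By (C$i$), the set $X$ is covered by
countably many compact sets $F\subseteq\ol X$ with $(F,F\cap X)$ of kind
$i$. Condition (a) is witnessed by the sets $F\times\{p\}$ together with the
sets $\{x\}\times F'$, where $x\in X_0$ and $F'$ ranges over a cover
witnessing (a) for $Y_i$. Every nonempty clopen subset of $\ol X\times Z$
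contains a set $\{x\}\times V$ with $x\in X_0$ and $V$ nonempty and clopen.
The trace of $Y$ on it is $\{x\}\times(Y_i\cap V)$, so (b) is inherited from
$Y_i$. By Lemma~\ref{absorb}, $(Z,Y_i)\cong(\ol X\times Z,Y)$. The first
projection maps $Y$ onto $X$, as required.

For $i=6$, the set $X$ is the projection of a $G_\delta$ subset $G$ of the
Cantor space $H=\ol X\times K$ \cite[14.3]{Kec}. Since $P$ is a complete
$G_\delta$ set \cite[Section 23.A]{Kec}, there is a continuous
$\rho:H\to K$ with $\rho^{-1}(P)=G$. Let $j:H\to K$ be a homeomorphism. Then
$(\rho,j)$ embeds $(H,G)$ in $(K\times K,P\times K)$. Take for $g_0$ its
inverse followed by the projection to $\ol X$.
\end{proof}

\begin{thm}\label{classification}
Let $\Sigma$ be countable, and let $\U$ be a homogeneous Borel Chu space
containing all strongly finite spaces. Then either $\U\cong\U_i$ for some
$i\le5$, or $\Sub(\U)=\KK_6$. Consequently:
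\begin{enumerate}
\item the classes $\Sub(\U)$ of such spaces are exactly
$\KK_1,\dots,\KK_6$;
\item for $i\le5$, the universal homogeneous member of $\KK_i$ is unique up
to isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{representation} we may take $\U=\U(Y)$, with $Y$
self-similar and Borel. Suppose that $Y$ fails (C5). By Lemmas~\ref{large}
and~\ref{criterion}, $\U$ contains $\U_6$. Since $\U\in\KK_6$, we get
$\Sub(\U)=\KK_6$.

Otherwise $Y$ is covered by countably many closed sets $F_n$ with
$F_n\setminus Y$ countable. In each case below we apply~\eqref{iso}.

Suppose that some $F_n$ has nonempty interior. By self-similarity,
$K\setminus Y$ is countable, and it is either empty or dense. So
$\U\cong\U_1$ or, by Lemma~\ref{models}(1), $\U\cong\U_3$.

Now suppose that all $F_n$ are nowhere dense. If $Y$ is countable, then
$\U\cong\U_2$.

Let $Y$ be uncountable and $\sigma$-compact. As $Y$ is meager, its compact
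subsets are nowhere dense. For each nonempty clopen $V$, the Borel set
$Y\cap V$ is uncountable and so contains a Cantor space. Thus $Y$ is
$4$-absorbing and $\U\cong\U_4$.

Finally, let $Y$ not be $\sigma$-compact. Then neither is $Y\cap V$, for any
nonempty clopen $V$. By Hurewicz's theorem and Lemma~\ref{models}(1), the
pair $(K,P)$ embeds in $(V,Y\cap V)$. By Lemma~\ref{models}(2), $Y$ is
$5$-absorbing, and $\U\cong\U_5$.

Statement (1) follows with Theorem~\ref{existence}. Statement (2) follows
because the six classes are distinct and the first five consist of Borel
spaces.
\end{proof}

The next result marks the limits of this classification.

\begin{thm}\label{sharp}
Let $\Sigma$ be countable, and let $\mathcal H$ be the class of homogeneous
tame spaces containing all strongly finite spaces.
\begin{enumerate}
\item $\KK_6$ has uncountably many non-isomorphic universal homogeneous
members that are Borel.
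\item Every tame space embeds in a member of $\mathcal H$. There are
$2^{2^{\omega}}$ different classes $\Sub(\U)$ with $\U\in\mathcal H$, and
none includes all tame spaces.
\item $\Sub(\U)$ is one of $\KK_1,\dots,\KK_6$ for every
$\U\in\mathcal H\cap\KK_6$ if and only if every uncountable coanalytic
subset of $K$ contains a Cantor space.
\end{enumerate}
\end{thm}

\begin{proof}
For words $s,t$, let $\theta_{s,t}:N_s\to N_t$ be the homeomorphism
$sz\mapsto tz$. The union of the graphs of these maps is a meager
equivalence relation on $K$. By Mycielski's theorem \cite[19.1]{Kec}, there
is a Cantor space $T\subseteq K$ of pairwise inequivalent points. For
nonempty $S\subseteq T$ put
\[
S^*=\bigcup_{s,t}\theta_{s,t}(S\cap N_s).
\]
This set is invariant, so $\U(S^*)\in\mathcal H$. It is Borel or coanalytic
whenever $S$ is. By the choice of $T$,
\begin{equation}\label{trace}
S^*\cap\theta_{s,t}(T\cap N_s)=\theta_{s,t}(S\cap N_s),
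\end{equation}
and in particular $S^*\cap T=S$.

(1) As $S$ ranges over the Borel subsets of $T$, the Borel ranks of the sets
$S^*$ are unbounded in $\omega_1$. Sets satisfying (C5) are
$G_{\delta\sigma}$. Now apply Theorem~\ref{classification} and~\eqref{iso}.

(2) Given a tame $(A,X)$, regard $\ol X$ as a subset of $T$. By
Lemma~\ref{criterion}(3), $(A,X)$ embeds in $\U(X^*)$. There are
$2^{2^\omega}$ tame spaces up to isomorphism. By~\eqref{proj}, a single tame
space contains at most $2^\omega$ of them. Both remaining claims follow.

(3) Assume the condition on coanalytic sets. Then the extra hypothesis of
Lemma~\ref{large} holds for every analytic $Y$. Since sets satisfying (C5)
are Borel, the proof of Theorem~\ref{classification} applies to analytic
$Y$.

Conversely, let $S\subseteq T$ be uncountable and coanalytic and contain no
Cantor space. A Cantor space inside $S^*$ would meet some
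$\theta_{s,t}(T\cap N_s)$ in an uncountable closed set, which is impossible
by~\eqref{trace}. So $S^*$ contains no Cantor space, and hence no
uncountable Borel set. The set $Y=K\setminus S^*$ is therefore invariant,
analytic and not Borel. Thus $\Sub(\U(Y))$ is none of $\KK_1,\dots,\KK_5$.
If $(\omega,Q)$ embedded in $\U(Y)$, there would be a continuous $g:K\to K$
with $g(Y)=Q$. Then $g$ would be onto, and $g^{-1}(P)$ would be an
uncountable Borel subset of $S^*$. Hence $\Sub(\U(Y))\ne\KK_6$.
\end{proof}

\begin{rem}
An embedding preserves the range of each row. So a space with countably many
objects cannot contain all strongly finite spaces if $\Sigma$ is
uncountable. For infinite $\Sigma$ it cannot contain all countable
one-object spaces either. This is why we assumed a countable alphabet and
finite-valued rows.
\end{rem}

\section{Chu spaces of arbitrary size}

\noindent Now let $\Sigma$ be arbitrary and $\kappa$ an infinite cardinal.
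Call a Chu space \emph{$\kappa$-universal} if it has size at most $\kappa$
and contains every Chu space of size at most $\kappa$, extensional or not.
Recall that $\kappa$ is a \emph{strong limit} if $2^\mu<\kappa$ for all
$\mu<\kappa$. This includes $\kappa=\omega$.

\begin{thm}\label{special}
If $\kappa$ is a strong limit of cofinality $\omega$ and $|\Sigma|<\kappa$,
then there is an extensional, homogeneous, $\kappa$-universal Chu space.
\end{thm}

\begin{proof}
For $\kappa=\omega$ the alphabet is finite, and we take $\U_2$. Indeed, a
countable Chu space embeds in a member of $\KK_2$: for each attribute $x$,
add an object whose row is the characteristic function of $\{x\}$.

Let $\kappa>\omega$, and choose infinite cardinals
$\kappa_0<\kappa_1<\cdots$ with supremum $\kappa$. Let $Y$ be the set of
eventually zero sequences in $\prod_n\kappa_n$. Let $\Phi$ be the set of
maps $Y\to\Sigma$ that depend on finitely many coordinates. Then
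$|Y|=\kappa$ and $|\Phi|\le\sum_n|\Sigma|^{\kappa_n}=\kappa$. Put
\[
\U=(\Phi\times\kappa,s,Y),\qquad s((\varphi,\xi),y)=\varphi(y).
\]
This space is extensional and has size $\kappa$.

\emph{Homogeneity.} Take two embeddings of a strongly finite space $(A,X)$.
For large $N$, both attribute maps $Y\to X$ factor through
$S=\prod_{n<N}\kappa_n$. They give partitions $(S_x)_{x\in X}$ and
$(S'_x)_{x\in X}$ of $S$ into nonempty sets. Both $S_x\times\kappa_N$ and
$S'_x\times\kappa_N$ have cardinality $\kappa_N$. So some permutation of
$S\times\kappa_N$ maps the former onto the latter for every $x$. Leaving the
later coordinates unchanged, we get a permutation $h$ of $Y$, and
$\varphi\mapsto\varphi\circ h^{-1}$ permutes $\Phi$. Formula~\eqref{auto},
with suitable permutations $\tau_\varphi$ of $\kappa$, gives the required
automorphism.

\emph{Universality.} Let $(A,r,X)$ have size at most $\kappa$. Write $A$ as
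an increasing union of sets $A_n$ of size less than $\kappa$, with
$A_0=\emptyset$. Put $x\equiv_nx'$ if the columns of $x$ and $x'$ agree on
$A_n$. This relation has at most $|\Sigma|^{|A_n|}<\kappa$ classes. We can
therefore write $X$ as an increasing union of sets $X_n$ of size less than
$\kappa$ such that $X_n$ meets every $\equiv_n$-class and $X_0=\{x_0\}$.
Choose $m_1<m_2<\cdots$ with $|X_n|\le\kappa_{m_n}$. For $n\ge1$ and
$x\in X_{n-1}$, fix a surjection
\[
\sigma_{n,x}:\kappa_{m_n}\to\{x'\in X_n\mid x'\equiv_{n-1}x\}
\quad\text{with}\quad\sigma_{n,x}(0)=x.
\]
For $y\in Y$ put $g_0(y)=x_0$ and $g_n(y)=\sigma_{n,g_{n-1}(y)}(y(m_n))$.
As $y$ is eventually zero, this sequence has an eventual value $g(y)$, and
$g(y)\equiv_ng_n(y)$ for all $n$.

The map $g$ is onto. Given $x\in X_N$ with $N\ge1$, put $x_N=x$ and choose
$x_n\in X_n$ with $x_n\equiv_nx$ for $0<n<N$. Then
$x_n\equiv_{n-1}x_{n-1}$, so we can choose $y(m_1),\dots,y(m_N)$ to make
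$g_n(y)=x_n$ for $n\le N$. With all other coordinates zero, $g(y)=x$.

For $a\in A_n$, the map $\varphi_a(y)=r(a,g(y))=r(a,g_n(y))$ depends only on
the coordinates $m_1,\dots,m_n$. Choose an injection $\iota:A\to\kappa$.
Then $a\mapsto(\varphi_a,\iota(a))$ and $g$ form an embedding.
\end{proof}

We now collect the obstructions to universality. For an object $b$ of
$(B,s,Y)$, put $\supp(b)=\{y\in Y\mid s(b,y)=1\}$. A nonempty family $X$ of
subsets of $A$ is regarded as a Chu space by means of characteristic
functions.

\begin{prop}\label{obstructions}
Suppose that a $\kappa$-universal Chu space exists. Then:
\begin{enumerate}
\item $|\Sigma|<\kappa$;
\item $\kappa^\omega>\kappa$;
\item if $\mu<\kappa\le2^\mu$, then $2^\mu=2^\kappa$;
\item some linear order of size $\kappa$ contains a copy of every linear
order of size $\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\U=(B,s,Y)$ be $\kappa$-universal.

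(1) Every nonempty subset of $\Sigma$ of size at most $\kappa$ is the range
of a row of $\U$. If $|\Sigma|\ge\kappa$, there are more than $\kappa$ such
subsets.

(2) Let $A$ be the set of finite sequences from $B$. For $\eta\in B^\omega$,
let $D_\eta=\{\eta|n\mid n<\omega\}\subseteq A$. Put
\[
X=\{\emptyset\}\cup
\Bigl\{D_\eta\Bigm|\bigcap_n\supp(\eta(n))=\emptyset\Bigr\}.
\]
The space $(A,X)$ has size at most $\kappa^\omega$, so it suffices to show
that it does not embed in $\U$. Suppose that $(f,g)$ is an embedding. Define
$\eta$ recursively by $\eta(n)=f(\eta|n)$. Then
\[
\bigcap_n\supp(\eta(n))=\{y\in Y\mid D_\eta\subseteq g(y)\}.
\]
Since $g$ is onto, this set is nonempty iff some member of $X$ includes
$D_\eta$, that is, iff $D_\eta\in X$. This contradicts the definition of
$X$.

(3) There are at least $2^\kappa$ nonempty sets $X\subseteq\{0,1\}^\mu$ of
size at most $\kappa$. Each is determined by the object map $\mu\to B$ of an
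embedding of $(\mu,X)$. Hence $2^\kappa\le\kappa^\mu=2^\mu$.

(4) Extend inclusion on $\{\supp(b)\mid b\in B\}$ to a linear order. Given a
linear order $L$ of size $\kappa$, let $(f,g)$ embed $(L,r,L)$ in $\U$,
where $r(a,x)=1$ for $x\le a$ and $r(a,x)=0$ otherwise. As $g$ is onto, the
sets $\supp(f(a))=g^{-1}\{x\mid x\le a\}$ increase strictly with $a$.
\end{proof}

Kojman and Shelah proved in ZFC that no linear order as in (4) exists in
either of the following cases \cite[Theorem 3.10 and Section 4]{KS}:
\begin{itemize}
\item[(KS1)] $\kappa$ is regular and $\mu^+<\kappa<2^\mu$ for some cardinal
$\mu$;
\item[(KS2)] $\kappa$ is singular, is not a strong limit, and
$\kappa<\aleph_\kappa$.
\end{itemize}

\begin{defn}
A cardinal $\kappa$ is \emph{exceptional} if $2^\mu=2^\kappa$ for some
$\mu<\kappa$ and, in addition, one of the following holds:
\begin{itemize}
\item $\kappa$ is the successor of a strong limit of cofinality $\omega$;
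\item $\kappa$ is singular and $\kappa=\aleph_\kappa$.
\end{itemize}
\end{defn}

There are no exceptional cardinals if $\mu\mapsto2^\mu$ is injective, in
particular under GCH.

\begin{thm}\label{spectrum}
For any alphabet $\Sigma$ and any infinite cardinal $\kappa$ that is not
exceptional, the following are equivalent.
\begin{enumerate}
\item There is a $\kappa$-universal Chu space.
\item There is a homogeneous $\kappa$-universal Chu space.
\item $\kappa$ is a strong limit of cofinality $\omega$ and
$|\Sigma|<\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{special}, it remains to derive (3) from (1).
Proposition~\ref{obstructions} gives $|\Sigma|<\kappa<\kappa^\omega$. We use
the following observation twice:
\begin{equation}\label{arith}
\text{if $\cf\lambda>\omega$ and $2^\nu\le\lambda$ for all $\nu<\lambda$,
then $\lambda^\omega=\lambda$.}
\end{equation}
It holds because every countable sequence in $\lambda$ is bounded. If
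$\kappa$ is a strong limit, \eqref{arith} gives $\cf\kappa=\omega$, and we
are done.

Otherwise let $\mu<\kappa$ be least with $2^\mu\ge\kappa$. By
Proposition~\ref{obstructions}(3), $2^\mu=2^\kappa$. If $\kappa$ is
singular, then $\kappa=\aleph_\kappa$ by (KS2), so $\kappa$ is exceptional.
If $\kappa$ is regular, then $\kappa=\mu^+$ by (KS1). Thus $2^\nu\le\mu$ for
all $\nu<\mu$. Hausdorff's formula $\kappa^\omega=\kappa\cdot\mu^\omega$
gives $\mu^\omega>\mu$, so $\cf\mu=\omega$ by~\eqref{arith}. By K\"onig's
theorem, no $2^\nu$ equals $\mu$. So $\mu$ is a strong limit, and $\kappa$
is again exceptional. Both cases contradict the hypothesis.
\end{proof}

At an uncountable cardinal it is customary, following J\'onsson, to require
homogeneity over all smaller structures. For $\kappa=\omega$ this is the
notion used so far. With this requirement the answer has no exceptions.

\begin{thm}\label{jonsson}
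Let $\kappa$ be any infinite cardinal. There is a $\kappa$-universal Chu
space that is homogeneous over all extensional spaces of size less than
$\kappa$ if and only if $\kappa=\omega$ and $\Sigma$ is finite. In that case
$\U_2$ is the only extensional one, up to isomorphism.
\end{thm}

\begin{proof}
For $\kappa=\omega$, use Theorem~\ref{special},
Proposition~\ref{obstructions}(1) and Theorem~\ref{classification}(2).

Let $\kappa>\omega$, and suppose that $\U$ is $\kappa$-universal and
homogeneous over all countable extensional spaces. For $S\subseteq\kappa$,
let $\D_S$ have object set $S$ and attributes $\emptyset$ and $\{\alpha\}$
for $\alpha\in S$. Let $\D_S^+$ have one more object $*$, whose row is $0$
at $\emptyset$ and $1$ elsewhere. Fix an embedding of $\D_\kappa$ in $\U$,
with object map $f$. The sets $\supp(f(\alpha))$ are nonempty and pairwise
disjoint.

Let $S$ be countable. Embed $\D_S^+$ in $\U$. By homogeneity over $\D_S$, we
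may arrange that this embedding agrees with $f$ on $S$. The image $b_S$ of
$*$ then satisfies
\[
\supp(b_S)=\bigcup_{\alpha\in S}\supp(f(\alpha)).
\]
So $S\mapsto b_S$ is injective, and $\kappa^\omega=\kappa$. This contradicts
Proposition~\ref{obstructions}(2).
\end{proof}

\section{Concluding Remarks}

\noindent Bifiniteness is compactness of the attribute set, and the results
above show that universal homogeneous Chu spaces do not depend on it. One of
the new classes may be useful for duality. The countable Chu spaces over a
finite alphabet are closed under exchanging objects and attributes, which
the bifinite spaces are not, and $\U_2$ contains all of them.

We have not decided whether Theorem~\ref{spectrum} holds at exceptional
cardinals. The first open case is $\kappa=\aleph_1$, with $\Sigma$ finite
and $2^{\aleph_0}=2^{\aleph_1}$. The reduction to linear orders is of
limited use there, since a universal linear order of size $\aleph_1$ is
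consistent with the failure of the continuum hypothesis~\cite{Sh}.

\end{document}
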